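\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Linearization of flat bundles with polynomial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study holomorphic fiber bundles with fiber $\C^n$ whose transition maps are locally constant polynomial automorphisms.
We prove that, whatever the monodromy, such a bundle is isomorphic to a holomorphic vector bundle near every compact totally real submanifold of the base, and near every finite graph in a plane domain.
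Consequently, any finite collection of polynomial automorphisms is the monodromy of a holomorphic differential equation without movable singularities.
Furthermore, for a polynomial automorphism of $\C^2$, we show that the associated bundle over an annulus is trivial if and only if its total space is Stein, and we determine the annuli for which this happens.
\end{abstract}

\section{Introduction}

\subsection{Background}

The linearization problem for fiber bundles asks which bundles with fiber $\C^n$ are vector bundles.
In the algebraic category, Bass--Connell--Wright \cite{BCW} proved that every Zariski locally trivial bundle of affine spaces over an affine variety is a vector bundle, by means of Quillen's patching argument \cite{Qui}.
In the holomorphic category, Grauert's Oka principle \cite{Gra} classifies the bundles over a Stein manifold whose structure group is a complex Lie group.
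It does not apply to the automorphism group of $\C^n$ for $n\geq2$, although holomorphic sections still exist by a theorem of Gromov \cite{Gro}.
See \cite{For} for an account of this theory.

The holomorphic analogue of the theorem of Bass--Connell--Wright is false.
Answering a question of Serre \cite{Ser}, Skoda \cite{Sko} constructed a $\C^2$-bundle over a plane domain, with locally constant transition maps, whose total space is not Stein.
Demailly gave such an example over an annulus with polynomial monodromy in \cite{Dem1}, and examples over the disc and the plane in \cite{Dem2}.
Rosay \cite{Ros} obtained an example over the disc with polynomial transition maps.
In the example of \cite{Dem1}, the Stein property depends on the modulus of the annulus.
A similar phenomenon for the fiber $(\C^*)^n$ was studied in \cite{Zaf}.

For flat bundles with polynomial monodromy, these examples leave two questions.
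\begin{itemize}
\item[(A)] Can the monodromy alone prevent linearization, or does the bundle become linear over a sufficiently narrow base with the same topology?
\item[(B)] Over a given Stein base, is the bundle linear whenever its total space is Stein?
\end{itemize}
A group of polynomial automorphisms usually has unbounded degree, so neither question is covered by Grauert's theorem.

In this paper, we answer (A) for arbitrary monodromy and in all dimensions.
We answer (B) when the base is an annulus and $n=2$.

\subsection{Main results}

Let $\GA_n$ be the group of polynomial automorphisms of $\C^n$, and let $B$ be a complex manifold.

\begin{Def}
A \emph{flat polynomial bundle} is a holomorphic fiber bundle $Y\to B$ with fiber $\C^n$, equipped with a maximal atlas whose transition maps are locally constant with values in $\GA_n$.
The members of this atlas are called \emph{flat charts}.
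\end{Def}

If $B$ is connected, these are the bundles associated with representations $\pi_1(B)\to\GA_n$.

\begin{Def}
We say that a compact set $M\subset B$ is \emph{thin} if the following conditions hold:
\begin{itemize}
\item[(i)] $M$ has a basis of Stein open neighborhoods, and
\item[(ii)] every continuous function on $M$ is a uniform limit of functions holomorphic near $M$.
\end{itemize}
\end{Def}

A compact totally real submanifold is thin \cite{HW}.
In particular, a compact real analytic manifold is thin in its complexification.
A compact subset of $\C$ of area zero is thin by the Hartogs--Rosenthal theorem.

The principal result is the following.

\begin{Thm}\label{thm: main}
Let $Y\to B$ be a flat polynomial bundle and let $M\subset B$ be a thin compact set.
Then there are an open neighborhood $\Omega$ of $M$, a holomorphic vector bundle $E$ on $\Omega$, and a biholomorphism $E\xrightarrow{\sim}Y|_\Omega$ over $\Omega$.
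\end{Thm}

The isomorphism is defined on the whole of each fiber and is onto.
The map we construct is a limit of polynomial maps of increasing degree.
No tameness assumption is made on the monodromy.

Theorem~\ref{thm: main} solves a nonlinear Riemann--Hilbert problem.

\begin{Cor}\label{cor: RH}
Let $H_1,\ldots,H_p\in\GA_n$.
There are a domain $\Omega\subset\C$, free generators $\gamma_1,\ldots,\gamma_p$ of $\pi_1(\Omega)$, and a holomorphic map $v\colon\Omega\times\C^n\to\C^n$ such that:
\begin{itemize}
\item[\textup{(1)}] every local solution of $dz/db=v(b,z)$ continues holomorphically along every path in $\Omega$, and
\item[\textup{(2)}] the monodromy along $\gamma_i$ is $H_i$.
\end{itemize}
\end{Cor}

The second result determines how narrow the base has to be in the first nontrivial case.
For $\ell>0$, set
\[
\Sigma_\ell:=\{\zeta\in\C\mid |\im\zeta|<\pi/(2\ell)\}.
\]
Then $\Sigma_\ell/\mathbb Z$ is the annulus whose closed geodesic has hyperbolic length $\ell$.
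For $H\in\GA_n$, let $Y(H,\ell)$ be the quotient of $\Sigma_\ell\times\C^n$ by $(\zeta,z)\mapsto(\zeta+1,H(z))$.
Write $d(H):=\lim_{k\to\infty}(\deg H^k)^{1/k}$ for the dynamical degree.

\begin{Thm}\label{thm: annulus}
For $H\in\GA_2$, the following conditions are equivalent:
\begin{itemize}
\item[\textup{(1)}] $Y(H,\ell)\to\Sigma_\ell/\mathbb Z$ is holomorphically trivial;
\item[\textup{(2)}] $Y(H,\ell)$ is a Stein manifold;
\item[\textup{(3)}] $\log d(H)\leq\ell$.
\end{itemize}
\end{Thm}

The closest earlier work is \cite{Dem1}, which treats $H(x,y)=(x^k-y,x)$ on both sides of the threshold in (3).
The threshold and the method of Section~\ref{subsect: converse} are due to Demailly, and no novelty is claimed for that map.
We include Theorem~\ref{thm: annulus} because it covers all of $\GA_2$ and shows that the base must be shrunk in Theorem~\ref{thm: main}.
Question (B) for a general base is not settled here.

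The proof of Theorem~\ref{thm: main} starts from the rescaling $\lambda^{-1}g(\lambda z)$ and the patching idea of \cite{Qui,BCW}.
We replace algebraic partitions of unity with Gaussian ones, which are only approximately supported in the charts.
The resulting approximate linearizations diverge as the error tends to zero.
The main point is to correct them by global automorphisms of bounded degree, so that the degree grows more slowly than the precision.
The passage to the limit resembles the usual construction of Fatou--Bieberbach maps \cite{RR}, but the bound on the degree makes the limit surjective.

\subsection{The organization of this paper}

In Section~\ref{sect: average}, we introduce weighted averages of polynomial charts.
Section~\ref{sect: cutoff} provides holomorphic cut-off functions near a thin set.
Theorem~\ref{thm: main} and Corollary~\ref{cor: RH} are proved in Section~\ref{sect: linearization}.
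Section~\ref{sect: annulus} contains the proof of Theorem~\ref{thm: annulus}, which is independent of Sections~\ref{sect: cutoff} and~\ref{sect: linearization}.

\section{Averages of polynomial charts}\label{sect: average}

This section collects the algebraic part of the construction.
By a \emph{polynomial family} of isomorphisms between affine spaces, we mean a family parametrized by an affine space such that the maps and their inverses are polynomial jointly in the parameters and the variables.

\subsection{Weighted averages}

Let $V$ be a vector space of dimension $n$, and let $g$ be a polynomial automorphism of $V$ with $g(0)=0$ and $d_0g=\id$.
Set
\[
g^{[\lambda]}(v):=\lambda^{-1}g(\lambda v).
\]
This is a polynomial family in $\lambda\in\C$, and we have
\begin{equation}\label{eq: scaling}
g^{[1]}=g,\qquad g^{[0]}=\id,\qquad (g\circ g')^{[\lambda]}=g^{[\lambda]}\circ g'^{[\lambda]}.
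\end{equation}

Let $F$ be an algebraic variety with isomorphisms $\tau_1,\ldots,\tau_m\colon F\to\C^n$.
For $y\in F$, put
\[
\phi_i:=(d_y\tau_i)^{-1}\circ(\tau_i-\tau_i(y))\colon F\xrightarrow{\;\sim\;}T_yF.
\]

\begin{Def}
Take $t\in\C^m$ with $\sum t_i=1$, and set $\lambda_i:=t_{i+1}+\cdots+t_m$.
The \emph{average} of $\tau_1,\ldots,\tau_m$ at $y$ with weight $t$ is the isomorphism
\[
\beta(y,t):=(\phi_m\phi_{m-1}^{-1})^{[\lambda_{m-1}]}\circ\cdots\circ(\phi_2\phi_1^{-1})^{[\lambda_1]}\circ\phi_1\colon F\xrightarrow{\;\sim\;}T_yF.
\]
\end{Def}

\begin{Lem}\label{lem: average}
The following statements hold.
\begin{itemize}
\item[\textup{(1)}] If $t_i=0$, then the average does not change when $\tau_i$ is removed from the list.
\item[\textup{(2)}] If $F=\C^n$ and $T_yF$ is identified with $\C^n$, then $\beta(y,t)$ is a polynomial family in $(y,t)$.
\end{itemize}
\end{Lem}

\begin{proof}
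Suppose that $t_i=0$.
Then $\lambda_1=1$ if $i=1$, $\lambda_{i-1}=\lambda_i$ if $1<i<m$, and $\lambda_{m-1}=0$ if $i=m$.
In each case (1) follows from \eqref{eq: scaling}.
For (2), note that $\det d_y\tau_i$ is a nonzero constant.
So $(d_y\tau_i)^{-1}$ is polynomial in $y$, and $\phi_i$ is a polynomial family.
\end{proof}

\subsection{Conjugation by a degenerate frame}

We will have to conjugate automorphisms by linear maps which are invertible only on a part of the base.
The next lemma is a form of Quillen's device for clearing denominators.
For $A\in\Hom(\C^n,V)$, we regard $\det A$ as an element of $\det V$.

\begin{Lem}\label{lem: conjugation}
Let $\Theta(p,\Delta)\in\GA_n$ be a polynomial family, where $\Delta$ runs over a vector space, and assume that $\Theta(p,0)=\id$.
Then there is a polynomial family $\widehat\Theta(p,\Delta,A,w)$ of automorphisms of $V$, with additional parameters $A\in\Hom(\C^n,V)$ and $w\in(\det V)^\vee$, such that:
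\begin{itemize}
\item[\textup{(1)}] $\widehat\Theta(p,0,A,w)=\id$, and
\item[\textup{(2)}] $\widehat\Theta(p,\Delta,A,w)=A\circ\Theta(p,\Delta)\circ A^{-1}$ if $w\det A=1$.
\end{itemize}
The construction commutes with linear isomorphisms of $V$.
\end{Lem}

\begin{proof}
Let $N$ bound the degrees of the automorphisms $\Theta(p,\Delta)^{\pm1}$, and put $f:=w\det A$.
Where $f\neq0$, define
\[
\widehat\Theta:=A\circ\Theta(p,f^N\Delta)\circ A^{-1}
=\id+A\circ\big(\Theta(p,f^N\Delta)-\id\big)\circ A^{-1}.
\]
By Cramer's rule, $fA^{-1}$ is polynomial in $(A,w)$.
The map $\Theta(p,f^N\Delta)-\id$ has degree at most $N$, and its coefficients are divisible by $f^N$.
So $\widehat\Theta$ extends polynomially to all values of the parameters.
The same holds for its inverse, and the two extensions are inverse to each other by continuity.
The remaining assertions are clear from the formula.
\end{proof}

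\section{Cut-off functions near a thin set}\label{sect: cutoff}

Throughout this section, $M\subset B$ is a thin compact set.
We construct holomorphic cut-off functions whose growth is arbitrarily small compared with their precision.
The constants $C$ do not depend on the real parameter $r\geq1$.

\begin{Lem}\label{lem: cutoff}
Let $W'\Subset W$ be open subsets of $B$, and let $u$ be a holomorphic section on $W$ of a Hermitian holomorphic vector bundle on $B$.
For every $\delta>0$, there are a neighborhood $\Omega$ of $M$ and holomorphic sections $u_r$ on $\Omega$ such that
\[
|u_r|\leq Ce^{\delta r}\ \text{ on }\Omega,\qquad
|u_r-u|\leq Ce^{-r}\ \text{ on }\Omega\cap W',\qquad
|u_r|\leq Ce^{-r}\ \text{ on }\Omega\setminus W.
\]
\end{Lem}

\begin{proof}
Consider the entire function
\[
c_r(\zeta):=\sqrt{r/\pi}\int_{-\infty}^0e^{-r(\zeta+s)^2}\,ds.
\]
It satisfies $c_r(\zeta)+c_r(-\zeta)=1$ and $|c_r(x+iy)|\leq e^{ry^2}$.
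For $x\leq0$, we have $|c_r(x+iy)|\leq e^{r(y^2-x^2)}$.

Take a smooth function $\psi$ with compact support in $W$ which equals $1$ on an open set $W^\circ\supset\overline{W'}$.
Take a real continuous function $f_0$ on $B$ which equals $3$ on $W'$ and $-3$ outside $W^\circ$.
Since $M$ is thin, there are Stein neighborhoods $\Omega_1\Subset\Omega_0$ of $M$ and a holomorphic function $f$ on $\Omega_0$ such that $|f-f_0|<\min(\sqrt\delta,1/2)$.
Then $|c_r(f)|\leq e^{\delta r}$.
Moreover, $|1-c_r(f)|\leq e^{-r}$ on $W'$ and $|c_r(f)|\leq e^{-r}$ outside $W^\circ$.

It follows that $\bar\partial(\psi c_r(f)u)=c_r(f)u\,\bar\partial\psi$ is bounded by $Ce^{-r}$.
By H\"ormander's $L^2$ estimate on $\Omega_1$, it equals $\bar\partial v_r$ for a section $v_r$ of $L^2$ norm at most $Ce^{-r}$.
The interior estimate for $\bar\partial$ gives $|v_r|\leq Ce^{-r}$ on a fixed neighborhood $\Omega\Subset\Omega_1$ of $M$.
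Thus $u_r:=\psi c_r(f)u-v_r$ has the required properties.
\end{proof}

\begin{Lem}\label{lem: partition}
Let $W'_1,\ldots,W'_m$ be open sets covering $M$.
For every $\delta>0$, there are a neighborhood $\Omega$ of $M$ and holomorphic functions $\chi_{i,r}$ on $\Omega$ such that
\[
\sum_{i=1}^m\chi_{i,r}=1,\qquad |\chi_{i,r}|\leq Ce^{\delta r}\ \text{ on }\Omega,\qquad |\chi_{i,r}|\leq Ce^{-r}\ \text{ on }\Omega\setminus W'_i.
\]
\end{Lem}

\begin{proof}
Choose $W''_i\Subset W'_i$ which still cover $M$.
Apply Lemma~\ref{lem: cutoff} to $u=1$ and $W''_i\Subset W'_i$, with $\min(\delta,1)/(2m)$ in place of $\delta$ and $2r$ in place of $r$.
We obtain functions $e_i$ on a neighborhood $\Omega\subset\bigcup W''_i$ of $M$.
Set
\[
\chi_{i,r}:=e_i\prod_{j<i}(1-e_j)\quad(i<m),\qquad \chi_{m,r}:=\prod_{j<m}(1-e_j).
\]
The first two properties are clear.
Outside $W'_i$, one factor of $\chi_{i,r}$ is $O(e^{-2r})$.
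For $i=m$, this holds because the point belongs to some $W''_j$ with $j<m$.
The product of the other factors is $O(e^r)$.
\end{proof}

\section{Construction of the linearization}\label{sect: linearization}

We now prove Theorem~\ref{thm: main}.
Replacing $B$ with a neighborhood of $M$, we may assume that $B$ is Stein.
By Gromov's Oka principle \cite{Gro,For}, every continuous section of a holomorphic fiber bundle with fiber $\C^n$ over a Stein manifold is homotopic to a holomorphic section.
Since the fiber is contractible, $Y$ has a holomorphic section $s$.
Put
\[
E:=s^*T_{Y/B}
\]
and fix a Hermitian metric on $E$.

\subsection{Approximate linearizations}

Cover $M$ by connected open sets $W_1,\ldots,W_m\Subset B$, and set
\[
I_k:=\{i\mid\overline{W_i}\cap\overline{W_k}\neq\emptyset\}.
\]
Taking these sets small enough, we can choose flat charts $\tau_1,\ldots,\tau_m$ such that $\tau_i$ is defined over a neighborhood of $\overline{W_k}$ whenever $i\in I_k$.
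Choose also $W'_k\Subset W_k$ which still cover $M$.
Over $W_k$, we identify the fibers of $Y$ with $\C^n$ by $\tau_k$.
The section $s$ then becomes a bounded holomorphic map $y_k\colon W_k\to\C^n$.
The chart also provides a frame $A_k\colon\C^n\xrightarrow{\sim}E|_{W_k}$, which is bounded together with its inverse.

Set $T:=\{t\in\C^m\mid\sum t_i=1\}$.
Let $p_k\colon T\to T$ be the map which replaces each $t_i$ with $i\notin I_k$ by zero and adds these entries to $t_k$.
For $t\in T$, let
\[
\Phi_k(t)\colon Y|_{W_k}\xrightarrow{\;\sim\;}E|_{W_k}
\]
be the fiberwise average of $(\tau_i)_{i\in I_k}$ at $s$ with weight $p_kt$, the indices being taken in increasing order.
The transition maps between these charts are constant on $W_k$.
So Lemma~\ref{lem: average}~(2) yields
\begin{equation}\label{eq: local form}
\Phi_k(t)=A_k\circ\beta_k(y_k,t)
\end{equation}
for a polynomial family $\beta_k(y,t)\in\GA_n$ parametrized by $\C^n\times T$.

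For a fiberwise polynomial map $P$ of degree at most $D$, write
\[
\|P\|:=\sup\frac{|P(v)|}{\max(1,|v|)^D},
\]
where the supremum runs over all fibers on which $P$ is defined.
For fixed $D$, this norm is equivalent to the supremum of the absolute values of the coefficients.

\begin{Prop}\label{prop: approximate}
There is an integer $D\geq2$ with the following property.
For any $\Lambda\geq1$ and $\varepsilon>0$, there are a neighborhood $\Omega\subset\bigcup W_k$ of $M$, a number $r_0\geq1$ and, for $r\geq r_0$, holomorphic fiberwise polynomial isomorphisms
\[
P_{k,r}\colon E|_{W_k\cap\Omega}\xrightarrow{\;\sim\;}Y|_{W_k\cap\Omega},\qquad
a_r\colon E|_\Omega\xrightarrow{\;\sim\;}E|_\Omega
\]
such that
\begin{itemize}
\item[\textup{(i)}] $\|P_{k,r}\|,\ \|P_{k,r}^{-1}\|,\ \|a_r\|\leq e^{\varepsilon r}$;
\item[\textup{(ii)}] $\|P_{k,r}-P_{l,r}\|\leq e^{-r/2}$ over $W_k\cap W_l\cap\Omega$;
\item[\textup{(iii)}] $\|P_{k,\Lambda r}\circ a_r-P_{k,r}\|\leq e^{-r/2}$.
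\end{itemize}
Here the fibers of $Y$ are read in the chart $\tau_k$, and all the maps in \textup{(i)--(iii)} have degree at most $D$.
\end{Prop}

\begin{proof}
Take $\delta>0$, to be fixed at the end.
Let $\chi_r=(\chi_{i,r})_i\colon\Omega\to T$ be given by Lemma~\ref{lem: partition}.
Apply Lemma~\ref{lem: cutoff} for $W'_k\Subset W_k$ to $y_k$, $A_k$ and $w_k:=(\det A_k)^{-1}$.
After shrinking $\Omega$, we obtain holomorphic sections
\[
y_{k,r}\in\mathcal O(\Omega)^n,\qquad A_{k,r}\in H^0(\Omega,\Hom(\C^n,E)),\qquad w_{k,r}\in H^0(\Omega,(\det E)^\vee).
\]

We call a quantity \emph{moderate} if it is bounded by $Ce^{\kappa\delta\Lambda r}$, and \emph{negligible} if it is bounded by $Ce^{-r+\kappa\delta\Lambda r}$.
Here $C$ is independent of $r$ and of the point of the base, and $\kappa$ is in addition independent of $\delta$ and $\Lambda$.
For polynomial maps these words refer to the coefficients, and $\approx$ means that the difference is negligible.
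Consider a polynomial of fixed degree with bounded coefficients.
It takes moderate values at moderate arguments, and a negligible change of the arguments changes its value negligibly.
We will use this observation finitely many times.

We pass from $\chi_r$ to $\chi_{\Lambda r}$ in $m$ steps.
Set
\[
\Delta_k:=\chi_{k,r}\,(\chi_{\Lambda r}-\chi_r),\qquad t^{(k)}:=\chi_r+\Delta_1+\cdots+\Delta_k .
\]
Then $t^{(k)}$ is a moderate map $\Omega\to T$, with $t^{(0)}=\chi_r$ and $t^{(m)}=\chi_{\Lambda r}$.
The $i$-th entry of each $t^{(k)}$ is negligible outside $W'_i$, and $\Delta_k$ is negligible outside $W'_k$.

Let $t$ be one of $t^{(0)},\ldots,t^{(m)}$.
On $W_k\cap W_l\cap\Omega$, we have $p_kt\approx t\approx p_lt$.
By Lemma~\ref{lem: average}~(1), the maps $\Phi_k(t)$ and $\Phi_l(t)$ are averages of the same list $(\tau_i)_{i\in I_k\cup I_l}$, with the weights $p_kt$ and $p_lt$.
Hence
\begin{equation}\label{eq: overlap}
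\Phi_k(t)^{-1}\approx\Phi_l(t)^{-1}\qquad\text{over }W_k\cap W_l\cap\Omega.
\end{equation}

For $t\in T$ and $\Delta\in\C^m$ with entries summing to zero, consider the polynomial family
\[
\Theta_k(y,t,\Delta):=\beta_k(y,t+\Delta)\circ\beta_k(y,t)^{-1}.
\]
Applying Lemma~\ref{lem: conjugation} to the fibers of $E$, we get an automorphism
\[
a^{(k)}:=\widehat\Theta_k\big(y_{k,r},\,t^{(k-1)},\,\Delta_k,\,A_{k,r},\,w_{k,r}\big)
\]
of $E$ over the whole of $\Omega$.
It is moderate.

We claim that
\begin{equation}\label{eq: one step}
\Phi_l(t^{(k)})^{-1}\circ a^{(k)}\approx\Phi_l(t^{(k-1)})^{-1}\qquad\text{over }W_l\cap\Omega
\end{equation}
for all $k,l$.
Outside $W'_k$, we have $t^{(k)}\approx t^{(k-1)}$, and Lemma~\ref{lem: conjugation}~(1) gives $a^{(k)}\approx\id$.
This proves \eqref{eq: one step} there.
On $W'_k$, we have $(y_{k,r},A_{k,r},w_{k,r})\approx(y_k,A_k,w_k)$.
So Lemma~\ref{lem: conjugation}~(2) and \eqref{eq: local form} yield
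\[
a^{(k)}\approx\Phi_k(t^{(k)})\circ\Phi_k(t^{(k-1)})^{-1}.
\]
Together with \eqref{eq: overlap}, this proves \eqref{eq: one step} on $W'_k$.

Now put
\[
P_{k,r}:=\Phi_k(\chi_r)^{-1},\qquad a_r:=a^{(m)}\circ\cdots\circ a^{(1)}.
\]
The maps in (i) are moderate.
The differences in (ii) and (iii) are negligible by \eqref{eq: overlap} and by $m$ applications of \eqref{eq: one step}, respectively.
All their degrees are bounded by an integer $D\geq2$ which depends only on the cover and the charts.
It remains to choose $\delta$ with $\kappa\delta\Lambda<\min(\varepsilon,1/2)$, and then to take $r_0$ large.
\end{proof}

\subsection{Passage to the limit}

Since $D$ does not depend on $\Lambda$, we are free to take $\Lambda$ larger than $D$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Apply Proposition~\ref{prop: approximate} with
\[
\Lambda:=2D,\qquad\varepsilon:=\frac1{12D}.
\]
Put $r_j:=\Lambda^jr_0$.
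For $i\leq j$, put
\[
b_{i,j}:=a_{r_{j-1}}\circ\cdots\circ a_{r_i},\qquad b_{i,i}:=\id.
\]
Write $L(v):=\log\max(1,|v|)$.
By (i), we have $L(a_r(v))\leq DL(v)+\varepsilon r$.
Hence
\begin{equation}\label{eq: growth}
L(b_{i,j}(v))\leq D^{j-i}L(v)+\varepsilon\sum_{p=i}^{j-1}D^{j-1-p}r_p\leq D^{j-i}L(v)+\varepsilon r_j.
\end{equation}

Fix $k$, and consider the fiberwise automorphisms
\[
U_{i,j}:=P_{k,r_j}\circ b_{i,j}\circ P_{k,r_i}^{-1}
\]
of $(W_k\cap\Omega)\times\C^n$.
Take $R\geq1$ and $|z|\leq R$.
By (i) and \eqref{eq: growth}, we have
\[
L\big(b_{i,j}P_{k,r_i}^{-1}(z)\big)\leq D^{j-i}(D\log R+\varepsilon r_i)+\varepsilon r_j\leq D^{j+1}\log R+2\varepsilon r_j.
\]
Since $r_j=(2D)^jr_0$, the right-hand side is at most $3\varepsilon r_j$ for $j\geq j_0(R)$, where $j_0(R)$ is independent of $i$.
So (iii) gives
\[
|U_{i,j+1}(z)-U_{i,j}(z)|\leq e^{-r_j/2+3D\varepsilon r_j}=e^{-r_j/4}\qquad(j\geq\max(i,j_0(R))).
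\]
Therefore $U_i:=\lim_jU_{i,j}$ exists locally uniformly for every $i$.
Since $U_{i,i}=\id$, the same estimate shows that $U_i\to\id$ uniformly on $\{|z|\leq R\}$ as $i\to\infty$.

Thus we obtain a holomorphic map
\[
\Psi_k:=\lim_{j\to\infty}P_{k,r_j}\circ b_{0,j}\colon E|_{W_k\cap\Omega}\longrightarrow Y|_{W_k\cap\Omega},
\]
which satisfies $\Psi_k=U_i\circ P_{k,r_i}\circ b_{0,i}$ for every $i$.
On each fiber, $\Psi_k$ has the same image as $U_i$.
For large $i$ this image contains any given ball, because $U_i\to\id$.
So $\Psi_k$ is surjective on each fiber.
A locally uniform limit of injective holomorphic self-maps of $\C^n$ is injective unless its Jacobian vanishes identically.
The latter case is excluded by surjectivity.
Hence $\Psi_k$ is bijective, and so biholomorphic.

Finally, take $v\in E$ over $W_k\cap W_l\cap\Omega$.
By (ii) and \eqref{eq: growth}, we have
\[
|P_{k,r_j}b_{0,j}(v)-P_{l,r_j}b_{0,j}(v)|\leq e^{-r_j/4}
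\]
for large $j$.
So $\Psi_k=\Psi_l$ on the overlap, and these maps define a biholomorphism $E|_\Omega\to Y|_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: RH}]
Take a connected finite polygonal graph $M\subset\C$ whose fundamental group is free of rank $p$.
On a regular neighborhood of $M$, consider the flat bundle $Y$ with monodromy $H_1,\ldots,H_p$.
By Theorem~\ref{thm: main}, it is a vector bundle over a smaller regular neighborhood $\Omega$.
A holomorphic vector bundle on an open Riemann surface is trivial, so $Y|_\Omega\cong\Omega\times\C^n$.
Composing with a constant automorphism of $\C^n$, we may assume that this isomorphism is the identity over the base point.
The flat connection of $Y$ then becomes the required differential equation.
\end{proof}

\section{Bundles over an annulus}\label{sect: annulus}

The goal of this section is Theorem~\ref{thm: annulus}.
For a single automorphism, the trivialization can be written as an explicit infinite composition.

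\subsection{Construction of a trivialization}

We use a nonlinear version of the classical construction of wave operators.

\begin{Lem}\label{lem: wave}
Let $q>1$, and let $F_k,F'_k\in\GA_n$ for $k\geq0$.
Assume that these maps and their inverses have degree at most $q$ and uniformly bounded coefficients.
Assume also that the coefficients of $F_k^{-1}-F_k'^{-1}$ are bounded by $\eta_k>0$, where $q^{-k}\log\eta_k\to-\infty$.
Then
\[
(F'_{k-1}\circ\cdots\circ F'_0)^{-1}\circ F_{k-1}\circ\cdots\circ F_0
\]
converges locally uniformly to a holomorphic automorphism of $\C^n$.
The convergence is uniform in families for which the assumed bounds are uniform.
\end{Lem}

\begin{proof}
Let $z_0$ lie in a fixed compact set and put $z_{k+1}:=F_k(z_k)$.
Then $\log(2+|z_k|)=O(q^k)$.
So there is a constant $C$ such that, with $L_k:=e^{Cq^k}$, the map $F_k'^{-1}$ is $L_k$-Lipschitz on the unit ball centered at $z_{k+1}$, and
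\[
|F_k'^{-1}(z_{k+1})-z_k|\leq\eta_kL_k.
\]
Since $\log(L_0\cdots L_k)=O(q^k)$, we can choose $k_0$ with $\sum_{k\geq k_0}\eta_kL_0\cdots L_k<1$.

For $k_0\leq j\leq k$, put $w_{j,k}:=F_j'^{-1}\circ\cdots\circ F_{k-1}'^{-1}(z_k)$.
Descending induction on $j$ gives
\[
|w_{j,k}-z_j|\leq\sum_{i=j}^{k-1}\eta_iL_j\cdots L_i<1.
\]
Thus the Lipschitz bounds apply at all these points, and
\[
|w_{k_0,k+1}-w_{k_0,k}|\leq\eta_kL_0\cdots L_k.
\]
So $w_{k_0,k}$ converges uniformly, and we obtain the asserted convergence by applying $F_0'^{-1}\circ\cdots\circ F_{k_0-1}'^{-1}$.
Exchanging $F_k$ and $F'_k$, we see that the inverses converge too.
Hence the limit is an automorphism.
\end{proof}

\begin{Prop}\label{prop: trivial}
Let $H\in\GA_n$ satisfy $\max(\deg H,\deg H^{-1})\leq e^\ell$.
Then $Y(H,\ell)$ is holomorphically trivial.
\end{Prop}

\begin{proof}
Write $H=H(0)+e^X\circ g$, where $X$ is a matrix, $g(0)=0$ and $d_0g=\id$.
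Set
\[
H_\lambda:=\lambda H(0)+e^{\lambda X}\circ g^{[\lambda]}\qquad(\lambda\in\C).
\]
Then $H_0=\id$ and $H_1=H$.
The maps $H_\lambda^{\pm1}$ have degree at most $e^\ell$, and their coefficients are entire in $\lambda$.

Let $c$ be the entire function whose derivative is a constant multiple of $\exp(-\zeta^2\cosh\ell\zeta)$ and which tends to $0$ at $-\infty$ and to $1$ at $+\infty$ along the real axis.
On each closed horizontal strip contained in $\Sigma_\ell$, the real part of $\zeta^2\cosh\ell\zeta$ is bounded below by a positive multiple of $x^2e^{\ell|x|}$ for large $|x|$, where $x=\re\zeta$.
Hence, for $\zeta$ in a compact subset of $\Sigma_\ell$, there is $\theta>0$ such that
\[
|1-c(\zeta+k)|+|c(\zeta-k)|\leq\exp(-\theta k^2e^{\ell k})
\]
for large $k$.

Put $G_\zeta:=H_{c(\zeta)}$.
Apply Lemma~\ref{lem: wave} with $q=e^\ell$, first to $(F_k,F'_k)=(G_{\zeta+k},H)$ and then to $(F_k,F'_k)=(\id,G_{\zeta-1-k}^{-1})$.
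We obtain automorphisms
\[
S_+(\zeta):=\lim_{k\to\infty}H^{-k}\circ G_{\zeta+k-1}\circ\cdots\circ G_\zeta,\qquad
S_-(\zeta):=\lim_{k\to\infty}G_{\zeta-1}\circ\cdots\circ G_{\zeta-k},
\]
which depend holomorphically on $\zeta\in\Sigma_\ell$.
They satisfy
\[
S_+(\zeta+1)\circ G_\zeta=H\circ S_+(\zeta),\qquad S_-(\zeta+1)=G_\zeta\circ S_-(\zeta).
\]
So $\Psi:=S_+\circ S_-$ satisfies $\Psi(\zeta+1)=H\circ\Psi(\zeta)$.
Therefore $(\zeta,v)\mapsto(\zeta,\Psi(\zeta)(v))$ induces an isomorphism $(\Sigma_\ell/\mathbb Z)\times\C^n\xrightarrow{\sim}Y(H,\ell)$.
\end{proof}

\subsection{The obstruction on a wide annulus}\label{subsect: converse}

In this subsection, $H=h_p\circ\cdots\circ h_1$ is a composition of H\'enon maps
\[
h_i(x,y)=(y,\,Q_i(y)-\alpha_ix),\qquad \alpha_i\neq0,\quad d_i:=\deg Q_i\geq2.
\]
Then $d:=d_1\cdots d_p$ equals $\deg H=\deg H^{-1}=d(H)$.
We adapt the argument of \cite{Dem1}.
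Write $K(s):=\{z\in\C^2\mid|z|\leq e^s\}$.

\begin{Lem}\label{lem: hull}
For each $m\geq1$, there is $s_m>0$ with the following property.
If $u$ is a continuous plurisubharmonic function on $\C^2$ and $s\geq s_m$, then
\[
\max_{K(s)}u\leq\max_{K(3d^{1-m}s)}\max(u\circ H^m,\,u\circ H^{-m}).
\]
\end{Lem}

\begin{proof}
Define polynomials $x_k$ on $\C^2$ for $k\in\mathbb Z$ by $z=(x_0,x_1)$ and
\[
x_{k+1}=Q_k(x_k)-\alpha_kx_{k-1},
\]
where the indices of $Q_k$, $\alpha_k$ and $d_k$ are taken modulo $p$.
With $N:=mp$, we have $H^{\pm m}=(x_{\pm N},x_{\pm N+1})$.
Put $\xi_k:=\max(\log|x_k|-C_0,0)$.
For a sufficiently large constant $C_0$, the recurrence gives
\begin{equation}\label{eq: convexity}
d_k\xi_k\leq\max(\xi_{k-1},\xi_{k+1}).
\end{equation}
In particular, $\xi_k\leq\max(\xi_{-N},\xi_N)$ for $|k|\leq N$.
So the map $(x_{-N},x_N)\colon\C^2\to\C^2$ is proper.

Suppose that $|x_N|\leq1$ at a point $z$.
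Then $\xi_N=0$, and descending induction in \eqref{eq: convexity} gives $d_k\xi_k\leq\xi_{k-1}$ for $-N<k<N$.
Thus $\xi_{N-1}\leq d^{1-2m}\xi_{-N}$.
The same argument applies from the other end.
So there is a constant $C$ such that
\begin{equation}\label{eq: ends}
|x_{\pm N}(z)|\leq1\quad\Longrightarrow\quad\log|H^{\pm m}(z)|\leq d^{1-2m}\log^+|x_{\mp N}(z)|+C.
\end{equation}

The polynomials $x_{\pm N}$ have degree at most $d^m$.
Take $z^0\in K(s)$ and set $\rho:=\exp(\tfrac52d^ms)$.
For large $s$, the three numbers $|x_N(z^0)|$, $|x_{-N}(z^0)|$ and $|(x_Nx_{-N})(z^0)|$ are smaller than $\rho$.
Consider the compact piece of curve
\[
\{z\mid(x_Nx_{-N})(z)=(x_Nx_{-N})(z^0),\ |x_N(z)|\leq\rho,\ |x_{-N}(z)|\leq\rho\}.
\]
On its boundary, one of $|x_{\pm N}|$ equals $\rho$ and the other is at most $1$.
By \eqref{eq: ends}, the boundary lies in $H^m(K(3d^{1-m}s))\cup H^{-m}(K(3d^{1-m}s))$ for large $s$.
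The maximum principle on this curve proves the lemma.
\end{proof}

\begin{Prop}\label{prop: not Stein}
If $\log d>\ell$, then $Y(H,\ell)$ is not Stein.
\end{Prop}

\begin{proof}
Suppose that $Y(H,\ell)$ has a continuous plurisubharmonic exhaustion function, and let $u(\zeta,z)$ be its pullback to $\Sigma_\ell\times\C^2$.
Put $M(\zeta,s):=\max_{z\in K(s)}u(\zeta,z)$.
Since $u(\zeta+1,H(z))=u(\zeta,z)$, Lemma~\ref{lem: hull} yields
\begin{equation}\label{eq: M}
M(\zeta,s)\leq\max_\pm M(\zeta\pm m,\,3d^{1-m}s)\qquad(s\geq s_m).
\end{equation}

Choose $\omega$ with $\ell<\omega<\log d$.
For a fixed $m$, consider the compact rectangle
\[
\mathcal R:=\{x+iy\mid|x|\leq m+1,\ |y|\leq\pi/(2\omega)\}\subset\Sigma_\ell.
\]
Take $t>\max_{\mathcal R}M(\cdot,s_m)$, and set
\[
\sigma(\zeta):=\sup\{s\mid M(\zeta,s)<t\}.
\]
Near $\mathcal R$, we have $s_m\leq\sigma<\infty$.
The function $(\zeta,w)\mapsto\max_{|z|\leq1}u(\zeta,wz)$ is plurisubharmonic, so the Hartogs domain $\{|w|<e^{\sigma(\zeta)}\}$ is pseudoconvex.
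Hence $\sigma$ is superharmonic near $\mathcal R$.
Applying \eqref{eq: M} with $s=\sigma(iy)$, we get
\begin{equation}\label{eq: upper}
\min_\pm\sigma(\pm m+iy)\leq3d^{1-m}\sigma(iy).
\end{equation}

Let $\mu$ be the infimum of $\sigma(iy)/\cos\omega y$ for $|y|<\pi/(2\omega)$.
Then $0<\mu<\infty$.
The minimum principle on the left and right halves of $\mathcal R$ gives
\[
\sigma(x+iy)\geq\mu\cos(\omega y)\,\frac{\sinh(\omega(m+1-|x|))}{\sinh(\omega(m+1))}.
\]
We substitute $x=\pm m$, use \eqref{eq: upper}, divide by $\cos\omega y$ and take the infimum over $y$.
This yields
\[
\frac{\sinh\omega}{\sinh(\omega(m+1))}\leq3d^{1-m}.
\]
Since $e^\omega<d$, this is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: annulus}]
The implication $(1)\Rightarrow(2)$ is clear.
All three conditions are invariant under conjugation in $\GA_2$.
By \cite{FM}, the map $H$ is conjugate either to a composition of H\'enon maps or to an elementary map $(x,y)\mapsto(ax+Q(y),by+c)$.

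In the first case, Proposition~\ref{prop: not Stein} gives $(2)\Rightarrow(3)$, and Proposition~\ref{prop: trivial} gives $(3)\Rightarrow(1)$.

In the second case, $d(H)=1$, so (3) holds.
The elementary maps of degree at most $\deg H$ form a connected complex Lie group.
A holomorphic principal bundle with such a structure group over an open Riemann surface is trivial by \cite{Gra}.
So (1) holds as well.
\end{proof}

\begin{Rem}
Let $Y$ be the flat bundle over a hyperbolic Riemann surface $B$ associated with $\varrho\colon\pi_1(B)\to\GA_2$.
Coverings of Stein manifolds are Stein.
So if $Y$ is Stein, Theorem~\ref{thm: annulus} shows that every closed geodesic $\gamma$ of $B$ has length at least $\log d(\varrho(\gamma))$.
In particular, the neighborhood $\Omega$ in Theorem~\ref{thm: main} cannot in general be chosen independently of the monodromy.
\end{Rem}

\end{document}
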